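\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\BV}{Var}

\begin{document}
\title{\bf A short proof of moderate deviation estimates\\ on Poisson chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulte and Th\"ale obtained moderate deviation principles, concentration inequalities and Gaussian tail approximations with Cram\'er correction for sums of multiple Poisson integrals and of Poisson U-statistics. A short and self-contained proof of these results is given, with the same hypotheses and constants. It uses neither chaos expansions nor the general lemmas of the method of cumulants. The main step is an elementary cut-off inequality, which reduces the tail problem to one for a bounded random variable. As a by-product, the range of the moderate deviation principle is enlarged by the optimal logarithmic factor.
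\end{abstract}

\section{Introduction}

Multiple Wiener-It\^o integrals and U-statistics are the basic polynomial functionals of a Poisson process. Their normal approximation is well understood thanks to the Malliavin-Stein method, see \cite{PSTU,RS}. Schulte and Th\"ale \cite[Theorems 3.1 and 3.2]{ST} determined how far into the tails the Gaussian behaviour persists. Further concentration inequalities have since appeared in \cite{AK,BG}, and product formulas under minimal assumptions in \cite{CP}.

The proof in \cite{ST} has two parts. The first is a cumulant bound. It starts from the diagram formula of \cite{LPST} and extends it by an approximation argument in $L^m$. It then transfers the formula to U-statistics through their chaos expansions and a correspondence between classes of partitions. The second part, from cumulants to tails, is quoted from the literature. It consists of theorems of Rudzkis, Saulis and Statulevi\v{c}ius \cite{RSS}, Bentkus and Rudzkis \cite{BR}, and D\"oring and Eichelsbacher \cite{DE}. The first of these is by far the hardest ingredient, see \cite[Chapter 2]{SS} or the survey \cite{DJS}. Its difficulty comes from the absence of exponential moments, which prevents the usual exponential change of measure.

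We shorten both parts.
\begin{itemize}
\item[(i)] We work with uncentred moments of the whole sum. One application of the Mecke formula then covers multiple integrals and U-statistics together, and nothing has to be transferred. Since all orders are treated at once, the approximation step reduces to uniform integrability. The partitions are counted by a multinomial coefficient.
\item[(ii)] We cut off the random variable itself. A single pointwise inequality, \eqref{eq:key} below, shows that the resulting Laplace transform agrees on a large complex disc with the exponential of a partial sum of the cumulant series, up to an exponentially small relative error. From there on the ordinary exponential change of measure applies.
\end{itemize}
Part (i) alone completes the proof for a reader who is willing to quote what \cite{ST} quotes for the second part. Part (ii) removes those quotations. Beyond basic probability and complex analysis, we use only the Mecke formula, the It\^o isometry and Esseen's smoothing inequality.

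Several of the ideas are borrowed. The diagram formula goes back to Surgailis \cite{Sur}, see also \cite{PT}. Its derivation from the Mecke formula by cancellation of singletons is from \cite{LPST}, and we truncate kernels as in \cite{ST}. The change of measure is Cram\'er's \cite{Cra}. For sums of independent random variables it is customary to precede it by a truncation of the summands, see \cite{Nag}. Markov's inequality with a partial sum of the exponential series is the device of \cite{BR}, and the moderate deviation principle is deduced from tail asymptotics as in \cite{DE}. Our contribution is the arrangement in (i) and the reduction in (ii), which needs no independence.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results. Parts (i) and (ii) are carried out in Sections \ref{sec:cum} and \ref{sec:tails}.

\section{Preliminaries}\label{sec:prelim}

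\subsection{Multiple Wiener-It\^o integrals and Poisson U-statistics}

The facts in this subsection can be found in \cite[Chapters 3, 4 and 12]{LP}. Let $\eta$ be a Poisson process on a measurable space $\BX$ with $\sigma$-finite intensity measure $\mu$. Only distributions matter below, so we may assume that $\eta=\sum_a\delta_{\xi_a}$ with at most countably many random points $\xi_a$. The U-statistic with kernel $f\in L^1(\mu^p)$ is the sum $S_p(f):=\sum f(\xi_{a_1},\ldots,\xi_{a_p})$ over all tuples of distinct indices. By the Mecke formula,
\begin{equation}\label{eq:Mecke}
\BE S_p(f)=\int f\,\dint\mu^p .
\end{equation}
Write $[p]:=\{1,\ldots,p\}$, $S_0(c):=c$ and $0^0:=1$. For $\varepsilon\in\{0,1\}$ put
\begin{equation}\label{eq:J}
J^\varepsilon_p(f):=\sum_{A\subset[p]}(-\varepsilon)^{|A|}\,S_{p-|A|}\Big(\int f\,\mu^{|A|}(\dint x_A)\Big),
\end{equation}
where the integral is taken over the variables $x_j$, $j\in A$. Then $J_p^0(f)=S_p(f)$, while $J_p^1(f)$ is the Wiener-It\^o integral $I_p(f)$ if $f\in L^1(\mu^p)\cap L^2(\mu^p)$ is symmetric. The isometry $\BE I_p(f)^2=p!\int f^2\,\dint\mu^p$ extends $I_p$ to the space $L^2_s(\mu^p)$ of all symmetric square-integrable functions.

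\subsection{Cumulants and tail estimates}

The cumulants $\kappa_j=\kappa_j(X)$ of a random variable with finite moments are determined recursively by
\begin{equation}\label{eq:momcum}
\BE X^m=\sum_{\pi}\prod_{B\in\pi}\kappa_{|B|},\qquad m\in\N,
\end{equation}
where $\pi$ runs through the partitions of $[m]$. Equivalently, $\sum_{m\geq0}\BE X^m\,w^m/m!=\exp(\sum_{j\geq 1}\kappa_jw^j/j!)$ as formal power series. In particular, $\kappa_j(aX+b)=a^j\kappa_j(X)$ for $j\geq2$.

Let $\Phi$ be the standard Gaussian distribution function. Let $(F_n)$ be random variables with positive finite variances and put $X_n:=(F_n-\BE F_n)/\sqrt{\BV F_n}$. Given $\gamma\geq0$ and $\Delta_n>0$, set $D_n:=\Delta_n^{1/(1+2\gamma)}$. Following \cite{ST}, we consider three properties of $(F_n)$.
\begin{itemize}
\item $\mathbf{MDP}(\gamma,(\Delta_n))$: whenever $0<a_n\to\infty$ and $a_n/D_n\to0$, the sequence $(X_n/a_n)$ satisfies a large deviation principle with speed $a_n^2$ and good rate function $x^2/2$. That is, for every Borel set $B$ the lower and upper limits of $a_n^{-2}\log\BP(X_n/a_n\in B)$ lie between $-\inf_{x\in B^\circ}x^2/2$ and $-\inf_{x\in\overline B}x^2/2$.
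\item $\mathbf{CI}(\gamma,(\Delta_n))$: for all $n$ and $z\geq0$,
$$
\BP(|X_n|\geq z)\leq2\exp\Big(-\frac14\min\Big\{\frac{z^2}{2^{1+\gamma}},(z\Delta_n)^{1/(1+\gamma)}\Big\}\Big).
$$
\item $\mathbf{NACC}(\gamma,(\Delta_n))$: there are $c_0,c_1,c_2>0$, depending at most on $\gamma$, such that for all $n$, both signs and $0\leq z\leq c_0D_n$,
$$
\frac{\BP(\pm X_n\geq z)}{1-\Phi(z)}=e^{L^\pm_{n,z}}\Big(1+c_1\theta^\pm_{n,z}\frac{1+z}{D_n}\Big)\quad\text{with}\quad|\theta^\pm_{n,z}|\leq1,\quad|L^\pm_{n,z}|\leq\frac{c_2z^3}{D_n}.
$$
\end{itemize}
In \cite{ST} the last inequality is strict. For $z>0$ this only changes $c_2$, and for $z=0$ it has to be read as $L^\pm_{n,0}=0$.

We shall use Esseen's smoothing inequality \cite[Chapter V, \S1]{Pet} in the following form. There is an absolute constant $C_E$ such that, for every real random variable $Y$ and all $s,T>0$,
\begin{equation}\label{eq:Esseen}
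\sup_y|\BP(Y\leq y)-\Phi(y/s)|\leq C_E\Big(\int_{-T}^T\big|\BE e^{\ii tY}-e^{-s^2t^2/2}\big|\,\frac{\dint t}{|t|}+\frac1{sT}\Big).
\end{equation}

\subsection{Partitions}

Fix measurable kernels $f^{(i)}:\BX^{q_i}\to\mathbb{R}$, $i\in[k]$. A \emph{diagram} with $m$ rows consists of labels $i_1,\ldots,i_m\in[k]$ and a partition $\sigma$ of the union of the rows $\{\ell\}\times[q_{i_\ell}]$, $\ell\in[m]$, such that no block contains two positions of the same row. We denote the diagram by $\sigma$ as well, and its number of blocks by $|\sigma|$.

Identify the positions with the arguments of $f^{(i_1)}\otimes\cdots\otimes f^{(i_m)}$. Giving all arguments in a block one common value produces a function $f_\sigma$ on $\BX^{|\sigma|}$. We call $\sigma$ \emph{integrable} if $f_\sigma\in L^1(\mu^{|\sigma|})$, and then define its weight by
$$
W(\sigma):=\int f_\sigma\,\dint\mu^{|\sigma|}.
$$
Join two rows if some block meets both. The components of the resulting graph split $\sigma$ into \emph{connected} diagrams. Different components have no variable in common, so $\int|f_\sigma|\,\dint\mu^{|\sigma|}$ and $W(\sigma)$ factorise over the components.

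\section{Main results}\label{sec:main}

We treat the two classes of random variables in one statement.

\begin{theorem}[MDP, CI and NACC; Schulte and Th\"ale]\label{thm:main}
Fix $k,q_1,\ldots,q_k\in\N$ and put $q:=\max_iq_i$. For each $n\in\N$ let $\eta_n$ be a Poisson process with $\sigma$-finite intensity measure $\mu_n$ on a space $\BX_n$. Consider one of the following cases.
\begin{itemize}
\item[\rm(I)] $F_n=\sum_{i=1}^kI_{q_i}(f_n^{(i)})$ with $f_n^{(i)}\in L_s^2(\mu_n^{q_i})$. Call a diagram admissible if none of its blocks is a singleton.
\item[\rm(U)] $F_n=\sum_{i=1}^kS_{q_i}(f_n^{(i)})$ with $f_n^{(i)}\in L^1(\mu_n^{q_i})$. Call every diagram admissible.
\end{itemize}
Let $0<\BV F_n<\infty$ and $\alpha_n>0$. Suppose that, for the kernels of $F_n$, every connected admissible diagram $\sigma$ with $m\geq3$ rows is integrable and satisfies
\begin{equation}\label{eq:hyp}
|W(\sigma)|\leq\alpha_n^{m-2}(\BV F_n)^{m/2}.
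\end{equation}
Then $(F_n)$ satisfies $\mathbf{MDP}$, $\mathbf{CI}$ and $\mathbf{NACC}$ with parameters
$$
\gamma=q-1\qquad\text{and}\qquad\Delta_n=\frac1{(kq^q)^3\alpha_n}.
$$
\end{theorem}

Cases (I) and (U) are Theorems 3.1 and 3.2 of \cite{ST}. There the connected admissible partitions are denoted by $\widetilde\Pi_{\geq2}(q_{i_1},\ldots,q_{i_m})$ and $\widetilde\Pi(q_{i_1},\ldots,q_{i_m})$, respectively. Their integrability is the standing convention of \cite{ST} that the integrals in \eqref{eq:hyp} exist. The remaining assumptions made there imply $0<\BV F_n<\infty$, which is all we need of them.

The same argument gives a larger range of scales if the partitions are counted more accurately.

\begin{corollary}[Sharp range of the MDP]\label{cor:log}
In the situation of Theorem \ref{thm:main}, let $q\geq2$ and $\alpha_n\to0$. Then the conclusion of $\mathbf{MDP}$ holds whenever $a_n\to\infty$ and $a_n/D_n^*\to0$, where
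$$
D_n^*:=\big(\alpha_n^{-1}\log^q(1/\alpha_n)\big)^{1/(2q-1)}.
$$
\end{corollary}

This range cannot be enlarged in general. The sums of Poisson-Charlier polynomials in \cite[Theorem 3.5]{ST} satisfy \eqref{eq:hyp} with $\alpha_n=n^{-1/2}$, and by part b) of that theorem the principle fails for them at $a_n=D_n^*$. For concentration inequalities a corresponding logarithmic gain was found by Bonnet and Gusakova \cite{BG}, also by counting partitions.

\section{Proofs: The cumulant bound}\label{sec:cum}

In this section $n$ is fixed and omitted from the notation.

\begin{proposition}\label{prop:cum}
Under the assumptions of Theorem \ref{thm:main}, and with $\gamma$ and $\Delta$ as given there, $X=(F-\BE F)/\sqrt{\BV F}$ has finite moments of all orders and
\begin{equation}\label{eq:S}
|\kappa_m(X)|\leq\frac{(m!)^{1+\gamma}}{\Delta^{m-2}},\qquad m\geq3.
\end{equation}
\end{proposition}

\begin{proof}
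We first note that every admissible diagram is integrable. By factorisation, only connected diagrams with one or two rows need attention. In case (I) one row is impossible, and two rows are covered by the Cauchy-Schwarz inequality. In case (U) one row is covered by $f^{(i)}\in L^1$. For two rows we have $\int|f_\sigma|=\int g_1g_2$, where $g_\ell$ is $|f^{(i_\ell)}|$ with its singleton variables integrated out. Here $\int g_\ell<\infty$. Also $\int g_\ell^3<\infty$, since this integral belongs to a connected diagram with three rows. As $g_\ell^2\leq g_\ell+g_\ell^3$, the Cauchy-Schwarz inequality applies again.

Next we show that
\begin{equation}\label{eq:moments}
\BE F^m=\sum_{\sigma\text{ admissible with $m$ rows}}W(\sigma),\qquad m\in\N.
\end{equation}
Suppose first that all diagrams are integrable, as we know in case (U). Then $F=\sum_iJ_{q_i}^\varepsilon(f^{(i)})$, with $\varepsilon=1$ in case (I) and $\varepsilon=0$ in case (U). Multiply out $F^m$ using \eqref{eq:J}. A term is specified by the labels of the rows and the set $A$ of positions integrated against $\mu$. Every other position carries the index of a point of $\eta$, and the indices within a row are distinct.

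Split the sum according to which indices coincide, and regard the elements of $A$ as singletons. This produces each pair of a diagram $\sigma$ and a subset $A$ of its $\nu(\sigma)$ singletons exactly once. The part belonging to $(\sigma,A)$ is a sum over distinct indices, so by \eqref{eq:Mecke} it converges absolutely and has expectation $(-\varepsilon)^{|A|}W(\sigma)$. Summing over $A$ gives $(1-\varepsilon)^{\nu(\sigma)}W(\sigma)$, which proves \eqref{eq:moments}.

For general kernels in case (I), choose sets $H_r\uparrow\BX$ of finite measure. Replace $f^{(i)}$ by zero outside $H_r^{q_i}\cap\{|f^{(i)}|\leq r\}$. All diagrams are now integrable, so \eqref{eq:moments} holds for the resulting variables $F_{(r)}$. It bounds each even moment of $F_{(r)}$ uniformly in $r$, by the sum of $\int|f_\sigma|$ over the admissible diagrams. Since $F_{(r)}\to F$ in $L^2$, uniform integrability shows that $F$ has finite moments and that $\BE F_{(r)}^m\to\BE F^m$. The weights converge by dominated convergence. Hence \eqref{eq:moments} holds for $F$.

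Grouping the diagrams in \eqref{eq:moments} by the partition of $[m]$ into components gives an identity of the form \eqref{eq:momcum}. Since \eqref{eq:momcum} determines the cumulants,
\begin{equation}\label{eq:cumulants}
\kappa_m(F)=\sum_{\sigma\text{ connected and admissible with $m$ rows}}W(\sigma).
\end{equation}
There are $k^m$ choices of labels. For each there are at most $(qm)!$ partitions, because every partition is the cycle partition of some permutation. By the multinomial theorem, $(qm)!\leq q^{qm}(m!)^q$. Thus \eqref{eq:hyp} gives $|\kappa_m(X)|\leq(kq^q)^m(m!)^q\alpha^{m-2}$ for $m\geq3$, and \eqref{eq:S} follows from $m\leq3(m-2)$.
\end{proof}

\section{Proofs: Moderate deviation estimates}\label{sec:tails}

Let $X$ be any random variable with mean zero, variance one and finite moments. For real $N\geq2$ and $r>0$ define
$$
K(w):=\sum_{2\leq j\leq N}\frac{\kappa_j}{j!}w^j,\qquad\overline K_N(r):=\sum_{2\leq j\leq N}\frac{|\kappa_j|}{j!}r^j,\qquad e^{K(w)}=:\sum_{j\geq0}b_jw^j.
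$$
Comparing coefficients shows that
\begin{equation}\label{eq:b}
b_j=\frac{\BE X^j}{j!}\quad\text{for }j\leq N\qquad\text{and}\qquad\sum_{j\geq0}|b_j|r^j\leq e^{\overline K_N(r)}.
\end{equation}
The following lemma is the key to the proof. Throughout, $\delta:=e^{-4}$.

\begin{lemma}[Cut-off]\label{lem:cut}
Let $N\geq2$ be an even integer, put $R:=\sqrt N$ and assume that $\overline K_N(R)\leq N$. Let $G:=\{|X|\leq R/\delta\}$ and $M(w):=\BE[e^{wX}\one_G]$. Then $\BP(G^c)\leq e^{-3N}$ and
$$
|M(w)e^{-K(w)}-1|\leq2e^{-N}\qquad\text{for all complex $w$ with }|w|\leq\delta R.
$$
\end{lemma}

\begin{proof}
Put $V:=\delta|X|/R$, so that $G=\{V\leq1\}$ and $|wX|\leq NV$. By \eqref{eq:b} and $N!\leq R^{2N}$,
$$
\BP(G^c)\leq\BE V^N=(\delta/R)^NN!\,b_N\leq\delta^Nb_NR^N\leq e^{-3N}.
$$
We have the pointwise inequality
\begin{equation}\label{eq:key}
\Big|e^{wX}\one_G-\sum_{j<N}\frac{(wX)^j}{j!}\Big|\leq e^NV^N.
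\end{equation}
Indeed, the left-hand side is at most $\sum N^jV^j/j!$, summed over $j\geq N$ if $V\leq1$ and over $j<N$ if $V>1$. In either case $V^j\leq V^N$ in every term. Taking expectations and using \eqref{eq:b} again, we get
$$
|M(w)-e^{K(w)}|\leq e^N\BE V^N+\sum_{j\geq N}|b_j|(\delta R)^j\leq e^{-2N}+\delta^Ne^N\leq2e^{-2N}.
$$
It remains to multiply by $|e^{-K(w)}|\leq e^N$.
\end{proof}

On $G$ the variable $X$ is bounded, so Cram\'er's classical argument is available. We give it in full.

\begin{lemma}[Change of measure]\label{lem:tilt}
There are absolute constants $c,C>0$ and $R_0\geq2$ with the following property. If the assumptions of Lemma \ref{lem:cut} hold with $R\geq R_0$, then
$$
\Big|\log\frac{\BP(\pm X\geq z)}{1-\Phi(z)}\Big|\leq C\,\frac{1+z^3}{R},\qquad0\leq z\leq cR.
$$
\end{lemma}

\begin{proof}
The assumptions are invariant under $X\mapsto-X$, so we take the plus sign. All implied constants below are absolute and independent of $c$ and $R_0$. These two are chosen last, to make $(1+z)/R\leq c+1/R_0$ sufficiently small.

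With the principal logarithm, $\Lambda:=K+\log(Me^{-K})$ is analytic on $|w|\leq\delta R$ by Lemma \ref{lem:cut}. It is real for real $w$, and $e^\Lambda=M$, $|\Lambda-K|\leq4e^{-N}$ and $|\Lambda|\leq N+1$. Cauchy's estimate for $\Lambda$ gives
\begin{equation}\label{eq:third}
\Lambda'''(w)=O(1/R),\qquad|w|\leq\delta R/2.
\end{equation}
Cauchy's estimate for $\Lambda-K$ shows that $\Lambda(0)$, $\Lambda'(0)$ and $\Lambda''(0)-1$ are $O(1/R)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\frac{\dint^j}{\dint h^j}\Big(\Lambda(h)-\frac{h^2}2\Big)=O\Big(\frac{(1+h)^{3-j}}R\Big),\qquad j=0,1,2,\quad0\leq h\leq\delta R/2.
\end{equation}
As $(1+z)/R$ is small, we have $2z+1\leq\delta R/4$ and $\Lambda'(2z+1)\geq z$. If $\Lambda'(0)\leq z$, choose $h\in[0,2z+1]$ with $\Lambda'(h)=z$. Otherwise put $h:=0$. In both cases $\Lambda'(h)-z=O(1/R)$. By \eqref{eq:taylor}, $h-z=O((1+z)^2/R)$ and $\Lambda''(h)=1+O((1+z)/R)\in[1/2,2]$. With $s:=\sqrt{\Lambda''(h)}$, and since $h^2/2-hz=-z^2/2+(h-z)^2/2$, it follows that
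\begin{equation}\label{eq:saddle}
hs=z+O\Big(\frac{(1+z)^2}R\Big)\qquad\text{and}\qquad\Lambda(h)-hz=-\frac{z^2}2+O\Big(\frac{(1+z)^3}R\Big).
\end{equation}

Define a probability measure by $\dint\BQ:=e^{hX-\Lambda(h)}\one_G\,\dint\BP$ and let $Y:=X-z$. For $|t|\leq\delta R/4$, \eqref{eq:third} gives
$$
\BE_\BQ e^{\ii tY}=e^{\Lambda(h+\ii t)-\Lambda(h)-\ii tz}=\exp\Big(\ii t(\Lambda'(h)-z)-\frac{s^2t^2}2+O\Big(\frac{|t|^3}R\Big)\Big).
$$
There is an absolute constant $\tau\in(0,\delta/4]$ such that the error term has modulus at most $t^2/8$ for $|t|\leq\tau R$. For these $t$,
$$
\BE_\BQ e^{\ii tY}-e^{-s^2t^2/2}=O\big((|t|+|t|^3)e^{-t^2/8}/R\big).
$$
By \eqref{eq:Esseen} with $T=\tau R$, the $\BQ$-law of $Y$ and the Gaussian law $\mathcal N(0,s^2)$ differ by $O(1/R)$ on every interval. The function $e^{-hy}\one\{y\geq0\}$ takes values in $[0,1]$ and its superlevel sets are intervals. Integrating over the levels yields
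$$
\BE_\BQ[e^{-hY}\one\{Y\geq0\}]=\psi(hs)+O(1/R),
$$
where
$$
\psi(x):=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-xy-y^2/2}\,\dint y=e^{x^2/2}(1-\Phi(x)).
$$
This expectation equals $e^{hz-\Lambda(h)}\BP(\{X\geq z\}\cap G)$. Moreover, $e^{hz-\Lambda(h)}\BP(G^c)\leq e^{2N+1}e^{-3N}=O(1/R)$. Therefore
\begin{equation}\label{eq:tail}
\BP(X\geq z)=e^{\Lambda(h)-hz}\big(\psi(hs)+O(1/R)\big).
\end{equation}

For $x\geq0$ we have $1/\psi(x)=O(1+x)$, as one sees by integrating over $y\leq1/(1+x)$ only. Also, $\log\psi$ is decreasing and convex with slope $-\sqrt{2/\pi}$ at zero, so it is $1$-Lipschitz on $[0,\infty)$. By \eqref{eq:saddle}, the last factor in \eqref{eq:tail} is thus
$$
\psi(hs)\big(1+O((1+z)/R)\big)=\psi(z)\exp\big(O((1+z)^2/R)\big).
$$
The second relation in \eqref{eq:saddle} and $e^{-z^2/2}\psi(z)=1-\Phi(z)$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
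We use only \eqref{eq:S}, and omit the index $n$ where it is fixed. Since $j!\leq2N^{j-2}$ for $2\leq j\leq N$, summing a geometric series gives
\begin{equation}\label{eq:geom}
\overline K_N(r)\leq r^2\Big(\frac12+2^{1+\gamma}\varrho\Big)\qquad\text{if}\qquad\varrho:=\frac{rN^\gamma}\Delta\leq\frac12.
\end{equation}

\emph{NACC.} Put $c_0:=c/8$ and $D_0:=8R_0$. Suppose that $D\geq D_0$, and let $N=R^2$ be the largest even integer not exceeding $D^2/16$. Then $R_0\leq D/8\leq R\leq D/4$. For $r=R$ we have $\varrho=(R/D)^{1+2\gamma}\leq2^{-2-\gamma}$, so $\overline K_N(R)\leq N$ by \eqref{eq:geom}. Lemma \ref{lem:tilt} yields
\begin{equation}\label{eq:ratio}
\frac{\BP(\pm X\geq z)}{1-\Phi(z)}=\exp\Big(\vartheta\,\frac{1+z^3}D\Big),\qquad0\leq z\leq c_0D,
\end{equation}
with some $\vartheta=\vartheta^\pm_z\in[-8C,8C]$. This has the required form, with $L=\vartheta z^3/D$ and $e^{\vartheta/D}=1+O(1/D)$. If $D<D_0$, the ratio lies between $0$ and $1/(1-\Phi(c_0D_0))$. Then $L=0$ works as soon as $c_1\geq D_0/(1-\Phi(c_0D_0))$.

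\emph{MDP.} If $a_n\to\infty$ and $a_n/D_n\to0$, then \eqref{eq:ratio} gives
$$
a_n^{-2}\log\BP(\pm X_n/a_n\geq x)\to-x^2/2\qquad\text{for every }x>0.
$$
The upper bound follows, because a set at distance $x$ from the origin is contained in $\{y:|y|\geq x\}$. By subtraction, the events $\{x\leq\pm X_n/a_n<x'\}$ with $x'>x$ have the same exponential rate $x^2/2$. This gives the lower bound at every non-zero interior point of a set. Omitting the origin does not change the infimum of $x^2/2$ over an open set.

\emph{CI.} Let $u:=\frac14\min\{z^2/2^{1+\gamma},(z\Delta)^{1/(1+\gamma)}\}$. We must show that $\BP(|X|\geq z)\leq2e^{-u}$, which is trivial for $u\leq\log2$. For $\log2\leq u\leq4$ we have $e^u\leq16u$ by convexity, so Chebyshev's inequality gives $\BP(|X|\geq z)\leq z^{-2}\leq1/(8u)\leq2e^{-u}$.

For $u>4$ take $N:=4u$ and $r:=2u/z$. Then $\varrho\leq1/2$ and $r^2\leq2^{-1-\gamma}u$, so $\overline K_N(r)\leq3u/4$. Let $P(y)$ be the sum of the terms of degree at most $N$ in the power series of $\cosh y$. Then $\BE P(rX)\leq e^{3u/4}$ by \eqref{eq:b}, whereas
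$$
P(rz)\geq\sum_{j\text{ even}}\Big(1-\frac j{4u}\Big)\frac{(2u)^j}{j!}=\cosh(2u)-\frac12\sinh(2u)\geq\frac{e^{2u}}4.
$$
By Markov's inequality, $\BP(|X|\geq z)\leq4e^{-5u/4}\leq2e^{-u}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
The numbers of partitions of finite sets have the exponential generating function $\exp(e^t-1)$. Taking $t=\log m$ with $m\geq 3$, we see that a set of at most $qm$ elements has at most $(qm)!\,e^m(\log m)^{-qm}$ partitions. Use this bound in \eqref{eq:cumulants}, together with $m!\leq(2m)^{m-2}$ and $\log m\geq1$. With $C_1:=2^{q-1}(ekq^q)^3$ we obtain
$$
\frac{|\kappa_m(X_n)|}{m!}\leq\Big(C_1\alpha_n\frac{m^{q-1}}{\log^qm}\Big)^{m-2},\qquad m\geq3.
$$
As $q\geq2$, the maximum of $m^{q-1}/\log^qm$ over $3\leq m\leq N$ is attained at $m=N$ once $N$ is large. For large even $N=R^2$ we therefore have $\overline K_N(R)\leq N$, provided that
$$
C_1\alpha_nR^{2q-1}/\log^qN\leq1/3.
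$$
Let $\lambda>0$ satisfy $C_1q^q\lambda^{2q-1}=1/3$, and let $N$ be the largest even integer not exceeding $(\lambda D_n^*)^2$. For large $n$ we have $\log N\geq q^{-1}\log(1/\alpha_n)$, so the proviso holds. Lemma \ref{lem:tilt} now gives \eqref{eq:ratio} with $D_n^*$ in place of $D$ and with constants depending on $k$ and $q$. The moderate deviation principle follows as before.
\end{proof}

\end{document}
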